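\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\nb}{\overline{\nabla}}
\DeclareMathOperator{\Ric}{Ric}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{A short proof of the dimensionless weighted estimates for the Bakry Riesz vector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Domelevo, Petermichl and \v{S}kreb that the Bakry Riesz vector is bounded on $L^p(w)$, $1<p<\infty$, with a dimensionless constant and the optimal power of the Poisson $A_p$ characteristic. After dualizing, we use stopping times that observe only two non-negative martingales. The estimate then follows from It\^o's formula for a sum of two squares and Doob's inequality. We need no stochastic representation of the operator, weak type estimate for it, Bellman function or extrapolation. The constant is $64p^2/(p-1)$, and the same proof covers infinite measures and every lower bound on the curvature.
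\end{abstract}

\section{Introduction}

\subsection{A short summary}

This paper concerns the two estimates for the Riesz vector proved by Domelevo, Petermichl and \v{S}kreb \cite[Theorems 1 and 2]{DPS}. The first is a dimensionless $L^p$ bound when the Bakry-Emery curvature is bounded below. The second, their main result, is a dimensionless $L^p(w)$ bound with optimal exponent when this curvature is non-negative. We obtain both, with the same growth in $p$, from one argument.

By a classical identity, it is enough to control $|\nb u||\nb v|$, where $u$ and $v$ are the Poisson extensions of a function $f$ and of a test form $g$. Let $U$ and $V$ be the harmonic extensions of $|f|$ and $|g|$. The proof has two steps.

\begin{itemize}
\item The first involves no weights. Along the diffusion in the upper half space, up to its exit time $\tau$,
\[
\E\int_0^\tau|\nb u||\nb v|\,\dd t\leqslant 4\,\E\sup_t U_tV_t .
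\]
To see this, we stop when $U_t/U_0+V_t/V_0$ has doubled, and start again.

\item The second involves no geometry. Doob's inequality bounds $\E\sup_tU_tV_t$ by the weighted norms of $f$ and $g$, with the optimal power of the characteristic, for all $p$.
\end{itemize}

\subsection{Detailed introduction}

In Euclidean space, Gundy and Varopoulos \cite{GV} wrote the Riesz vector $\nabla(-\Delta)^{-1/2}$ as the projection of a martingale transform. On manifolds with curvature bounded below, its $L^p$ boundedness is due to Bakry \cite{Bakry}. Bounds that are linear in $\max\{p,(p-1)^{-1}\}$ were proved by Carbonaro and Dragi\v{c}evi\'c \cite{CD}, through a bilinear embedding, and by Ba\~nuelos and Os\c{e}kowski \cite{BO}, through the stochastic representation of X.-D.~Li \cite{Li}. For recent unweighted results, at $p=1$ or without curvature assumptions, see \cite{OSS,CJLL,CDLY}.

Dimensionless bounds in terms of the Poisson characteristic of a weight were obtained in $\R^n$ by Domelevo, Petermichl and Wittwer \cite{DPW}. Dahmani \cite{D} treated manifolds for $p=2$, proving a weighted bilinear embedding with a Bellman function of six variables. The full range of $p$ is treated in \cite{DPS} and in the preceding preprint \cite{DDP}.

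The proof in \cite{DPS} dominates Li's process pathwise by a sparse operator. Its stopping times observe that process, so their sparsity requires a weak type estimate, proved with a Bellman function. The process has memory, so restarting it requires a decomposition of its stochastic differential equation. The sparse operator is then estimated in $L^2(w)$. Other exponents are reached by an extrapolation theorem, which rests on a sharp weighted maximal inequality.

We avoid these steps by applying stopping times to the bilinear integral of \cite{CD,D}. This integral is additive along the path, so it has no memory. Our stopping times observe only non-negative martingales, so their sparsity is Markov's inequality.

The devices we use have models in the literature. Sparse sequences of stopping times come from Lacey \cite{Lacey} and, in continuous time, from \cite{DP,DPS}. Stopping on both arguments of a bilinear form is the principle behind the sparse forms of \cite{BFP,CCDO}. On cubes, the relation between sparse forms and the maximal function of a product of averages appears in \cite{CDO,Nieraeth}. Our weighted estimate adapts the arguments of Cruz-Uribe, Martell and P\'erez \cite{CMP} for $p=2$ and of Moen \cite{Moen} for all $p$. The use of Jensen's inequality that keeps it linear in $p$ is akin to the logarithmic maximal function in \cite{HP}. Our contribution is to show that these devices and Bakry's classical semigroup facts suffice for the whole theorem. The pathwise dominations of processes with jumps in \cite{DPS} have independent interest; we neither use nor reprove them.

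\section{Bakry Riesz transforms on manifolds}

Let $M$ be a complete Riemannian manifold without boundary. Working on each component, we may assume that it is connected. Let $\varphi\in C^2(M)$ and $\dd\mu=e^{-\varphi}\dd\nu$, where $\nu$ is the volume measure. We allow $\mu(M)=\infty$. Put $\Delta_\varphi=\Delta-\nabla\varphi\cdot\nabla$. Our standing assumption is
\[
\Ric_\varphi=\Ric+\nabla^2\varphi\geqslant-a\qquad\text{for some }a\geqslant0 .
\]
Write $L=-\Delta_\varphi=\dd^*\dd$ on functions and $\vec L=\dd\dd^*+\dd^*\dd$ on one-forms. These are non-negative self-adjoint operators in $L^2(\mu)$. For $f\in C_c^\infty(M)$, $g\in C_c^\infty(T^*M)$ and any twice differentiable one-form $\eta$, we have
\begin{gather}
\Delta_\varphi|\eta|^2=2|\nabla\eta|^2-2\langle\vec L\eta,\eta\rangle+2\Ric_\varphi(\eta,\eta),\label{bochner}\\
\dd\, e^{-tL}f=e^{-t\vec L}\dd f,\qquad |e^{-t\vec L}g|\leqslant e^{at}e^{-tL}|g|,\qquad e^{-tL}1=1.\label{heat}
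\end{gather}
These classical facts are all the geometry we use. See \cite[(0.3) and Proposition 1.7]{Bakry} and \cite{Bakry86}, or the summaries in \cite[Section 2]{CD} and \cite[Section 2]{D}.

Set $A=(a+L)^{1/2}$ and $\vec A=(a+\vec L)^{1/2}$. The Bakry Riesz vector is
\[
R=\vec R^a_\varphi=\dd A^{-1}.
\]
More precisely, $RAh=\dd h$ for $h$ in the domain of $A$, and $R=0$ on $\ker A$. Since $\|\dd h\|_2\leqslant\|Ah\|_2$, this defines a contraction in $L^2$.

\subsection{Poisson extensions and weights}

Recall the subordination formula
\[
e^{-y\sqrt\lambda}=\int_0^\infty e^{-t\lambda}m_y(t)\,\dd t,\qquad m_y(t)=\frac{y}{2\sqrt\pi}\,t^{-3/2}e^{-y^2/4t}.
\]
For a Borel function $h\geqslant0$ on $M$, put
\[
Ph(x,y)=\int_0^\infty e^{-tL}h(x)\,m_y(t)\,\dd t\quad(y>0),\qquad Ph(x,0)=h(x).
\]
Note that $P$ does not involve $a$. For each $y>0$ its kernel is symmetric, has mass one, and is locally bounded below by positive constants. If $h$ is bounded and continuous, so is $Ph$ on $M\times[0,\infty)$. We write $M_+=M\times(0,\infty)$ and $p'=p/(p-1)$.

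\begin{definition}
Let $w:M\to(0,\infty)$ be Borel and let $\sigma=w^{-1/(p-1)}$. We say that $w\in\widetilde A_p$ if
\[
\tQ_p(w)=\sup_{M_+}\,Pw\,(P\sigma)^{p-1}<\infty .
\]
\end{definition}

In this case $Pw$ and $P\sigma$ are finite, so $w$ and $\sigma$ are locally integrable. H\"older's inequality gives $\tQ_p(w)\geqslant1$. In \cite{D,DPS}, general weights are admitted by a limiting procedure from their truncations $w_n$. Our definition includes them, since $\tQ_p(w)\leqslant\liminf\tQ_p(w_n)$ by Fatou's lemma.

\subsection{Bilinear representation of the Bakry Riesz vector}

Fix $f\in C_c^\infty(M)$ and $g\in C_c^\infty(T^*M)$, neither identically zero. On $M_+$ define
\[
u=e^{-yA}f,\qquad v=e^{-y\vec A}g,\qquad U=P|f|>0,\qquad V=P|g|>0 .
\]
Let $\nb=(\nabla,\partial_y)$ and $\mathcal L=\Delta_\varphi+\partial_y^2$. The next lemma goes back to Bakry \cite{Bakry}; we include its proof.

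\begin{lemma}\label{L:bakry}
We have
\begin{gather}
|u|\leqslant U,\qquad|v|\leqslant V,\qquad
\mathcal L|u|^2\geqslant2|\nb u|^2,\qquad\mathcal L|v|^2\geqslant2|\nb v|^2,\label{pointwise}\\
\int_M\langle Rf,g\rangle\,\dd\mu=-4\int_0^\infty\!\!\int_M\langle\dd u,\partial_yv\rangle\,\dd\mu\;y\,\dd y,\label{rep}
\end{gather}
where $\dd u$ is the differential in the variable $x\in M$.
\end{lemma}

\begin{proof}
The first two inequalities follow by subordination from $|e^{-t(a+L)}f|\leqslant e^{-tL}|f|$ and $|e^{-t(a+\vec L)}g|\leqslant e^{-tL}|g|$. Since $\partial_y^2u=(a+L)u$ and $\partial_y^2v=(a+\vec L)v$, the product rule and \eqref{bochner} give
\[
\mathcal L|u|^2=2|\nb u|^2+2a|u|^2,\qquad
\mathcal L|v|^2=2|\nb v|^2+2a|v|^2+2\Ric_\varphi(v,v).
\]
This proves \eqref{pointwise}.

By \eqref{heat}, subordination and density, $Re^{-yA}=e^{-y\vec A}R$. Differentiating in $y$ gives $\dd u=\vec Ae^{-y\vec A}Rf$. Letting $y\to\infty$ gives $Rf\perp\ker\vec A$, because $R$ vanishes on $\ker A$. As $\partial_yv=-\vec Ae^{-y\vec A}g$, formula \eqref{rep} follows from the spectral theorem and the identity $4\int_0^\infty\lambda^2e^{-2y\lambda}y\,\dd y=1$ for $\lambda>0$.
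\end{proof}

\section{Probabilistic objects}

We use the background radiation of \cite{GV}, started at a point $z=(x,y)\in M_+$. Under $\PP_z$, let $B^M$ and $B$ be independent diffusions on $M$ and $\R$, with generators $\Delta_\varphi$ and $\partial_y^2$, started at $x$ and $y$. By \eqref{heat}, $B^M$ does not explode. Put
\[
\tau=\inf\{t:B_t=0\},\qquad\tB_t=(B^M_{t\wedge\tau},B_{t\wedge\tau}),
\]
and let $(\F_t)$ be the usual filtration. We recall three standard formulas.

First, $\tau$ has density $m_y$ and is independent of $B^M$. Hence $Ph(z)=\E_zh(B^M_\tau)$ for Borel $h\geqslant0$, and the Markov property gives
\begin{equation}\label{markov}
Ph(\tB_t)=\E_z[h(B^M_\tau)\,|\,\F_t].
\end{equation}
In particular, $U_t=U(\tB_t)$ and $V_t=V(\tB_t)$ are bounded continuous martingales, strictly positive for $t<\tau$.

Second, let $h\in C^2(M_+)$, and let the stopping time $S$ be at most the exit time from some relatively compact open subset of $M_+$. It\^o's formula gives
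\begin{equation}\label{ito}
\E_z\int_0^S\mathcal Lh(\tB_t)\,\dd t=\E_zh(\tB_S)-h(z).
\end{equation}

Third, $\mu$ is invariant for $B^M$, and the Green function of $-\partial_y^2$ on $(0,\infty)$ is $\min\{y,s\}$. By independence, for Borel $\Phi\geqslant0$ on $M_+$ and $s>0$,
\begin{equation}\label{green}
\int_M\E_{(x,s)}\Big[\int_0^\tau\Phi(\tB_t)\,\dd t\Big]\dd\mu(x)=\int_0^\infty\!\!\int_M\Phi\,\dd\mu\;\min\{y,s\}\,\dd y .
\end{equation}

\begin{remark}
If $\varphi$ is smooth, so are $u$ and $v$. If $\varphi$ is only $C^2$, they solve elliptic equations with smooth principal part and continuous lower order coefficients, so they belong to $W^{2,q}_{\mathrm{loc}}\cap C^1$ for all $q<\infty$. The last two inequalities in \eqref{pointwise} then hold almost everywhere. This suffices, because \eqref{ito} remains valid for such functions \cite[Section 2.10]{Krylov}.
\end{remark}

\section{Main results}

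\begin{theorem}[Weighted $L^p$ estimate for the Riesz vector]\label{T:riesz}
Let $M$ be complete and without boundary, and let $\Ric_\varphi\geqslant-a$ with $a\geqslant0$. For $1<p<\infty$, $w\in\widetilde A_p$ and $f\in C_c^\infty(M)$,
\[
\|\vec R^a_\varphi f\|_{L^p(w)}\leqslant64\,\frac{p^2}{p-1}\,\tQ_p(w)^{\max\{1,\frac1{p-1}\}}\|f\|_{L^p(w)} .
\]
\end{theorem}

The case $w=1$ is \cite[Theorem 1]{DPS}, and the case $a=0$ is \cite[Theorem 2]{DPS}. For $a>0$, it is suggested in \cite{DPS} that a weighted bound should hold for a suitable characteristic. Theorem~\ref{T:riesz} gives one for the characteristic of the unshifted Poisson flow. We have not optimized the number $64$; smaller constants appear in \cite{BO,CD} for $w=1$ and in \cite{DDP} for $a=0$. For the optimality of the exponent, see the references in \cite{DPS}.

Theorem~\ref{T:riesz} follows from two propositions. The first holds on any filtered probability space satisfying the usual conditions. There we write $X_t$ for the right continuous version of $\E[X|\F_t]$.

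\begin{proposition}[Maximal function of a product]\label{P:max}
Let $1<p<\infty$. Let $X,Y\geqslant0$, $w>0$ and $\sigma=w^{-1/(p-1)}$ be integrable random variables such that $w_t\sigma_t^{p-1}\leqslant Q$ for all $t$. Then
\[
\E\sup_tX_tY_t\leqslant4pp'\,Q^{\max\{1,\frac1{p-1}\}}\,\E[X^pw]^{1/p}\,\E[Y^{p'}\sigma]^{1/p'} .
\]
\end{proposition}

The second uses no property of $u$ and $v$ beyond their regularity and \eqref{pointwise}.

\begin{proposition}[Domination of the bilinear integral]\label{P:dom}
Let $\Phi=|\nb u||\nb v|$. For every $z\in M_+$,
\[
\E_z\int_0^\tau\Phi(\tB_t)\,\dd t\leqslant4\,\E_z\sup_tU_tV_t .
\]
\end{proposition}

\section{Maximal function of a product}

In this section we prove Proposition~\ref{P:max}. The hypothesis can be written as $\sigma_tw_t^{p'-1}\leqslant Q^{1/(p-1)}$. Exchanging $(X,w,p)$ and $(Y,\sigma,p')$ if necessary, we may therefore assume that $p\geqslant2$. We may also assume that the right hand side is finite.

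Under the probability $\sigma\,\dd\PP/\E\sigma$, the quotient $X_t/\sigma_t$ is the martingale closed by $X/\sigma$. The same holds for $Y_t/w_t$ and $Y/w$ under $w\,\dd\PP/\E w$. Put
\[
F=\sup_t\frac{X_t}{\sigma_t},\qquad G=\sup_t\frac{Y_t}{w_t},\qquad H=FG\,\sigma^{2-p}.
\]
Since $\sigma^{1-p}=w$ and $w^{1-p'}=\sigma$, Doob's inequality gives
\[
\E[F^p\sigma]^{1/p}\leqslant p'\,\E[X^pw]^{1/p},\qquad
\E[G^{p'}w]^{1/p'}\leqslant p\,\E[Y^{p'}\sigma]^{1/p'} .
\]
Since $\sigma^{2-p}=\sigma^{1/p}w^{1/p'}$, H\"older's inequality yields
\begin{equation}\label{H}
\E H\leqslant pp'\,\E[X^pw]^{1/p}\,\E[Y^{p'}\sigma]^{1/p'} .
\end{equation}

By hypothesis, $w_t\sigma_t\leqslant Q\sigma_t^{2-p}$. The function $s\mapsto s^{1-p/2}$ is convex, so $\sigma_t^{1-p/2}\leqslant\E[\sigma^{1-p/2}|\F_t]$. Therefore
\[
X_tY_t\leqslant Q\,\frac{X_t}{\sigma_t}\,\frac{Y_t}{w_t}\,\E[\sigma^{1-p/2}\,|\,\F_t]^2\leqslant Q\,\E[\sqrt H\,|\,\F_t]^2 .
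\]
In the last step we moved the two $\F_t$-measurable quotients inside the conditional expectation and bounded them by $F$ and $G$. Doob's $L^2$ inequality now gives $\E\sup_tX_tY_t\leqslant4Q\,\E H$, and \eqref{H} completes the proof. \qed

\section{Domination of the bilinear integral}

In this section we prove Proposition~\ref{P:dom}.

\paragraph{Stopping procedure.}
Put
\[
N_t=\frac{U_t}{U(z)}+\frac{V_t}{V(z)},\qquad T=\tau\wedge\inf\{t:N_t\geqslant4\}.
\]
The martingale $N$ is bounded, continuous and non-negative, with $N_0=2$. Thus $4\,\PP_z(T<\tau)\leqslant\E_zN_T=2$, that is,
\begin{equation}\label{sparse}
\PP_z(T=\tau)\geqslant\tfrac12 .
\end{equation}

\paragraph{The integral up to $T$.}
Consider the function $h=|u|^2/U(z)^2+|v|^2/V(z)^2$. By \eqref{pointwise},
\[
\mathcal Lh\geqslant\frac{4\,\Phi}{U(z)V(z)}\qquad\text{and}\qquad h(\tB_t)\leqslant N_t^2\leqslant4N_t\quad\text{for }t\leqslant T .
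\]
Let $\rho_k$ be the exit times from an exhaustion of $M_+$ by relatively compact open sets. For $S=T\wedge\rho_k$, the right hand side of \eqref{ito} is at most $4\,\E_zN_S=8$. Since $\rho_k\uparrow\tau$, monotone convergence gives
\begin{equation}\label{step}
\E_z\int_0^T\Phi(\tB_t)\,\dd t\leqslant2\,U(z)V(z).
\end{equation}

\paragraph{Domination.}
Let $T^0=0$ and $E_j=\{T^j<\tau\}$. Off $E_j$ put $T^{j+1}=\tau$. On $E_j$ restart the procedure:
\[
T^{j+1}=\tau\wedge\inf\{t\geqslant T^j:U_t/U_{T^j}+V_t/V_{T^j}\geqslant4\}.
\]
By the strong Markov property, \eqref{sparse} and \eqref{step} give, on $E_j$,
\[
\PP_z(E_j\setminus E_{j+1}\,|\,\F_{T^j})\geqslant\tfrac12,\qquad
\E_z\Big[\int_{T^j}^{T^{j+1}}\Phi(\tB_t)\,\dd t\,\Big|\,\F_{T^j}\Big]\leqslant2\,U_{T^j}V_{T^j}.
\]
In particular $\PP_z(E_j)\leqslant2^{-j}$, so almost surely $T^j=\tau$ for large $j$. Hence
\begin{align*}
\E_z\int_0^\tau\Phi(\tB_t)\,\dd t
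&\leqslant2\sum_{j\geqslant0}\E_z\big[U_{T^j}V_{T^j}\chi_{E_j}\big]\\
&\leqslant4\sum_{j\geqslant0}\E_z\big[U_{T^j}V_{T^j}\chi_{E_j\setminus E_{j+1}}\big]
\leqslant4\,\E_z\sup_tU_tV_t,
\end{align*}
because the sets $E_j\setminus E_{j+1}$ are disjoint. \qed

\section{Estimates for the Riesz vector}

We now prove Theorem~\ref{T:riesz}. Put $K=16pp'\,\tQ_p(w)^{\max\{1,1/(p-1)\}}$. Under $\PP_z$, apply Proposition~\ref{P:max} to the values of $|f|$, $|g|$ and $w$ at $B^M_\tau$. By \eqref{markov}, the product $w_t\sigma_t^{p-1}$ is at most $\tQ_p(w)$ for $t<\tau$, and it equals $1$ afterwards. So we may take $Q=\tQ_p(w)$. Together with Proposition~\ref{P:dom}, this gives
\[
\E_z\int_0^\tau\Phi(\tB_t)\,\dd t\leqslant K\,\big(P(|f|^pw)(z)\big)^{1/p}\big(P(|g|^{p'}\sigma)(z)\big)^{1/p'} .
\]
Take $z=(x,s)$ and integrate in $x$ with respect to $\mu$. On the left, use \eqref{green}. On the right, use H\"older's inequality and $\int_MPh(\cdot,s)\,\dd\mu=\int_Mh\,\dd\mu$. As $s\to\infty$, monotone convergence gives the weighted bilinear embedding
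\begin{equation}\label{embedding}
\int_0^\infty\!\!\int_M|\nb u||\nb v|\,\dd\mu\;y\,\dd y\leqslant K\,\|f\|_{L^p(w)}\|g\|_{L^{p'}(\sigma)} .
\end{equation}
Up to numerical factors, this contains the embeddings of \cite{CD}, where $w=1$, and of \cite{D}, where $p=2$ and $a=0$.

From \eqref{rep} and \eqref{embedding},
\[
\Big|\int_M\langle Rf,g\rangle\,\dd\mu\Big|\leqslant4K\,\|f\|_{L^p(w)}\|g\|_{L^{p'}(\sigma)}
\]
for all $g\in C_c^\infty(T^*M)$. Since $Rf$ and $\sigma$ are locally integrable, dominated convergence extends this to bounded Borel forms with compact support. Choose $g=\chi_E\,w\,|Rf|^{p-2}Rf$, where $E$ is a relatively compact Borel set on which $w$ and $|Rf|$ are bounded. We obtain $\|\chi_ERf\|_{L^p(w)}\leqslant4K\|f\|_{L^p(w)}$. Letting $E$ increase to $M$ proves the theorem, because $pp'=p^2/(p-1)$. \qed

\section{Examples}

We close with three instances of Theorem~\ref{T:riesz}.
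\begin{itemize}
\item[(1)] (Euclidean space) For $M=\R^n$, $\varphi=0$ and $a=0$, it is the dimensionless weighted bound for the classical Riesz vector; compare \cite{DPW}. The infinite measure needs no separate treatment.
\item[(2)] (Gauss space) For $\varphi(x)=|x|^2/2$ on $\R^n$ and $a=0$, it bounds the Riesz vector of the Ornstein-Uhlenbeck operator. Any convex $\varphi\in C^2(\R^n)$ gives the same constant.
\item[(3)] (Hyperbolic space) For $M=\mathbb H^n$, $\varphi=0$ and $a=n-1$, it bounds $\nabla(n-1-\Delta)^{-1/2}$ on $L^p(w)$ in terms of the characteristic defined by $e^{-y\sqrt{-\Delta}}$.
\end{itemize}

\end{document}
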